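\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{remark}[claim]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\theclaim}{\arabic{section}.\arabic{claim}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{A Short Proof of the Decay Law for\\ Interband Radiative Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small Dittrich, Exner and Hirokawa studied a Friedrichs-type model in
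which a particle drops from one spectral band to another by emitting a
photon. Their central estimate says that, for small coupling $\kappa$, the
decay amplitude differs from the resonance exponential by $O(\kappa^2/t)$,
uniformly over the upper band. We derive it from one elementary bound on
the second derivative of the self-energy, by inverting the Laplace
transform at a distance of order $1/t$ from the real axis. Two of the
original hypotheses are not needed. With the original smoothness
hypothesis restored, the same argument gives the optimal error
$O(\kappa^2(1+t)^{-2})$. We also give short proofs of their theorems on
the resonance curve, the spectral formula for the amplitude, and its
power-like tail.}
\end{quote}

\section{Introduction}

The model of Friedrichs \cite{Fr}, one level coupled to a continuum, is
the standard setting in which to derive the exponential decay law. Many
estimates of the error in that law are known, for this model and for more
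general ones. Hunziker \cite{Hu} used analytic continuation to isolate the
pole term. After a smooth energy cut-off his remainder is quadratic in the
coupling and decays rapidly in time; see \cite{CGH} for a version based on
Mourre theory. Bounds uniform in time were obtained without analyticity by
King \cite{Ki} and by Jensen and Nenciu \cite{JN}. Remainders that decay
in time were obtained, under regularity assumptions on the resolvent, by
Costin and Soffer \cite{CS}, K\"onenberg and Merkli \cite{KM}, and Merkli
\cite{Me}.

Dittrich, Exner and Hirokawa \cite{DEH} replaced the level by a whole band
of excited states. They showed that the band turns into a curve of
resonances $\zeta(x,\kappa)$, where $x$ is the unperturbed energy and
$\kappa$ the coupling constant, and they expressed the decay amplitude
$\UU(t,x)$ as a Fourier integral. They then proved that
\begin{equation}\label{main}
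\bigl|\,\UU(t,x)-A(x,\kappa)\,e^{-i\zeta(x,\kappa)t}\bigr|
\le \frac{C_6\kappa^2}{t}\,,\qquad t>0,
\end{equation}
and found the asymptotics of $\UU$ as $t\to\infty$. These are Theorems
3.6, 4.2, 5.5 and 6.8 of \cite{DEH}, in the numbering of the preprint. We
regard (\ref{main}) as the main result, but we prove all four. The
estimate involves no energy cut-off, and it is uniform in $x$ although the
resonance width need not be bounded below by a multiple of $\kappa^2$.

The proof of (\ref{main}) in \cite{DEH}, the only one we know of, takes
place on the real axis and rests on eight lemmas and the spectral formula.
Most of the effort goes into bounding a principal-value integral and its
derivative, and into comparing the spectral density with a narrow
Lorentzian. Both tasks can be avoided. At height $\eta$ above the axis the
self-energy $G$ satisfies $|G''|\le c/\eta$, by a one-line computation. We
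invert the Laplace transform at height $\eta\approx1/t$, where $e^{-izt}$
is still bounded, and make a detour of fixed radius below the resonance.
Two integrations by parts gain $t^{-2}$ and lose $\eta^{-1}\approx t$,
which is (\ref{main}). The detour keeps the contour away from the pole, so
the width never enters.

The ingredients are classical. Moving a contour across the pole is the
usual way to extract the exponential, as in \cite{Hu}. Measuring boundary
smoothness by the growth of derivatives goes back to Hardy and Littlewood,
and the condition $|G''|\le c/\eta$ is that of Zygmund \cite{Zy}. A line
above the real axis is also used in \cite{KM,Me}, and recently by
Al-Qaiwani and Petrat \cite{AP} for a discrete bath. For a recent
construction of the pole by a fixed-point argument see \cite{TT}. Our
contribution is to combine these devices so that (\ref{main}) needs just
Rouch\'e's theorem and one short lemma.

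Section~II recalls the model and reduces it to a fixed energy. The
resonance is located in Section~III. Section~IV contains the lemma and the
spectral formula. In Section~V we prove (\ref{main}) and sharpen it, and
Section~VI treats the tail. The hypotheses {\em (a1)--(a13)} are those of
\cite{DEH}, with the same labels. No result of that paper is used.

\section{The model}

Let $I_0$ and $I_1$ be disjoint compact intervals, $I_0$ lying below
$I_1$, and let $K=[\nu,\infty)$ with $\nu\ge0$. Let $w_0,w_1$ be
integrable, a.e.\ positive weights on $I_0,I_1$, and let $\omega\ge0$ be
an integrable weight on $K$. The state space is
$$
\mathcal H=L^2\bigl(I_1,w_1(x)\,dx\bigr)\oplus
L^2\bigl(I_0\times K,w_0(y)\,\omega(k)\,dy\,dk\bigr),
$$
and $P$ denotes the projection onto the first summand, which consists of
the excited states. The interaction is specified by a formfactor
$\lambda:I_0\times K\to\C$ and a map $u$ between the bands.
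\begin{description}
\item{\em (a1)} $u:I_0\to I_1$ is a $C^1$-diffeomorphism.
\end{description}
Throughout, $x\in I_1$ and $y\in I_0$ are related by $x=u(y)$. We put
$$
\varrho(x)=\frac{w_0(y)}{|u'(y)|\,w_1(x)}\,,\qquad
v(y,k)=|\lambda(y,k)|^2\omega(k).
$$
\begin{description}
\item{\em (a2)} $\lambda$ is measurable, and there are constants $C,C_1$
such that $\int_Kv(y,k)\,dk\le C$ and $\varrho(x)\le C_1$ for all $x$.
\end{description}
For $\kappa\in\R$ the Hamiltonian is
$$
H\begin{pmatrix}\psi\\ g\end{pmatrix}=
\begin{pmatrix}
x\psi(x)+\kappa\varrho(x)\int_K\overline{\lambda(y,k)}\,g(y,k)\,\omega(k)\,dk\\[1mm]
(y+k)\,g(y,k)+\kappa\lambda(y,k)\,\psi(x)
\end{pmatrix},
$$
defined on the domain of the multiplication operator obtained for
$\kappa=0$.

At a given $x$ we need only the threshold $a=y+\nu$, the function
$$
f(\xi)=\varrho(x)\,v(y,\xi-y)\quad(\xi\ge a),\qquad f(\xi)=0\quad(\xi<a),
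$$
which satisfies $f\ge0$ and $\|f\|_1\le CC_1$, and
\begin{equation}\label{GD}
G(z)=\int_\R\frac{f(\xi)}{\xi-z}\,d\xi,\qquad D(z)=x-z-\kappa^2G(z),
\qquad\Im z>0.
\end{equation}
We write $a_x$, $f_x$, $G_x$ when the dependence on $x$ matters. In the
notation of \cite{DEH}, the self-energy $G$ is
$\varrho(x)\mathcal G(y,\cdot)$.

\begin{proposition}\label{fibre}
Assume (a1) and (a2). Then $H$ is self-adjoint, and for each $x\in I_1$
there is a probability measure $\mu_x$ on $\R$ with
\begin{equation}\label{mu}
\int\frac{d\mu_x(\xi)}{\xi-z}=\frac1{D(z)}\,,\qquad\Im z>0.
\end{equation}
On the excited states $P(H-z)^{-1}P$ is multiplication by this function of
$x$, and $Pe^{-iHt}P$ is multiplication by
$$
\UU(t,x):=\int e^{-i\xi t}\,d\mu_x(\xi).
$$
\end{proposition}
{\sl Proof:} Let $\mathfrak h=\C\oplus L^2(K,\omega\,dk)$ and
$\lambda_x=\sqrt{\varrho(x)}\,\lambda(y,\cdot)$. The substitution $x=u(y)$
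shows that $(\psi,g)\mapsto\bigl(\psi(x),\sqrt{\varrho(x)}\,g(y,\cdot)\bigr)$
is a unitary map of $\mathcal H$ onto $L^2(I_1,w_1dx;\mathfrak h)$. It
carries $H$ into the direct integral of the operators
$$
H_x(\alpha,\varphi)=\bigl(x\alpha+\kappa\langle\lambda_x,\varphi\rangle,\;
(y+k)\varphi+\kappa\alpha\lambda_x\bigr).
$$
These are self-adjoint, being bounded symmetric perturbations of
multiplication operators. A direct integral of self-adjoint operators is
self-adjoint, and its bounded Borel functions act fibrewise
\cite[Thm~XIII.85]{RS}. Let $\mu_x$ be the spectral measure of $H_x$ in
the vector $(1,0)$. The equation $(H_x-z)(\alpha,\varphi)=(1,0)$ gives
$\varphi=-\kappa\alpha\lambda_x/(y+k-z)$ and then $\alpha D(z)=1$, which
is (\ref{mu}). \quad\QED

\section{The continued resolvent}

To pass through the real axis we need analyticity.
\begin{description}
\item{\em (a3)} Each $v(y,\cdot)$ extends holomorphically to an open set
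$\Omega_{v,y}\supset(\nu,\infty)$, and there is an open $\Omega\subset\C$
with $(\min I_0+\nu,\infty)\subset\Omega\subset y+\Omega_{v,y}$ for all
$y\in I_0$.
\end{description}
Thus $f$ extends from $(a,\infty)$ to a holomorphic function on $\Omega$.
Near any point of $(a,\infty)$ we may push the path in (\ref{GD}) down
along a small semicircle. This continues $G$, and with it $D$,
holomorphically to $\Omega_x=\Omega\setminus(-\infty,a]$, and the residue
theorem gives the Sokhotski--Plemelj formulae
\begin{equation}\label{SP}
G(z)=\begin{cases}
\displaystyle\mathcal P\!\int_a^\infty\frac{f(\xi)}{\xi-z}\,d\xi+i\pi f(z),
& z\in(a,\infty),\\[4mm]
\displaystyle\int_a^\infty\frac{f(\xi)}{\xi-z}\,d\xi+2i\pi f(z),
& z\in\Omega,\ \Im z<0.
\end{cases}
\end{equation}
The next two hypotheses make the construction uniform over the band.
\begin{description}
\item{\em (a4)} $G_x(z)$ and $G_x'(z)$ are jointly continuous on
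$\{(x,z):x\in I_1,\,z\in\Omega_x\}$.
\item{\em (a5)} $x>a_x$ for all $x\in I_1$.
\end{description}
Write $B(r)=\{z:|z-x|\le r\}$. Since $I_1$ is compact, there are
$\rho\in(0,1]$ and $M>0$, independent of $x$, such that
$B(2\rho)\subset\Omega_x$ and $|G|\le M$ on $B(2\rho)$. By Cauchy's
inequalities,
\begin{equation}\label{disc}
|G^{(n)}(z)|\le n!\,M\rho^{-n},\qquad z\in B(\rho).
\end{equation}
We fix $\delta\in(0,1]$ with $M\delta^2\le\rho/2$. The letter $c$ will
stand for various constants independent of $x$, $\kappa$, $t$ and $z$.

\begin{theorem}\label{pole}
Assume (a1)--(a5), and let $x\in I_1$ and $|\kappa|<\delta$.\\
(a) $D$ has exactly one zero $\zeta=\zeta(x,\kappa)$ in $B(\rho)$. It is
simple and $|\zeta-x|\le M\kappa^2<\rho/2$. The function $\zeta$ is
jointly continuous, and it is $C^\infty$ in $\kappa$.\\
(b) $D$ has no zero with $\Im z>0$, so $\Im\zeta\le0$. If $f_x(x)\ne0$ for
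all $x$ in a compact set $I'\subset I_1$, there is $\delta_1>0$ such that
$\Im\zeta<0$ for $x\in I'$ and $0<|\kappa|<\delta_1$.
\end{theorem}
{\sl Proof:} (a) On the boundary of $B(\rho)$ we have
$|\kappa^2G|<|x-z|$. Rouch\'e's theorem gives a single, simple zero, and
$|\zeta-x|=\kappa^2|G(\zeta)|\le M\kappa^2$. If
$(x_n,\kappa_n)\to(x,\kappa)$, then by {\em (a4)} every limit point of
$\zeta(x_n,\kappa_n)$ is a zero of $D$ in $B(\rho)$, hence equals
$\zeta(x,\kappa)$. Smoothness in $\kappa$ follows from $D'(\zeta)\neq0$
and the implicit function theorem.

(b) For $\Im z>0$ we have $\Im G\ge0$, so $\Im D<0$. By (\ref{disc}),
$|G(\zeta)-G(x)|\le c\kappa^2$, and therefore
$$
\bigl|\Im\zeta+\pi\kappa^2f_x(x)\bigr|\le c\kappa^4 .
$$
The function $\pi f_x(x)=\Im G_x(x)$ is continuous by {\em (a4)}, so it
has a positive minimum on $I'$. \quad\QED\vspace{2mm}

In particular, $\zeta$ is the only zero in the open square with centre $x$
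and half-side $\rho/2$, which is the form of uniqueness stated in
\cite{DEH}.

\section{The decay amplitude}

We now control $G$ along the whole real axis, using the following
hypotheses.
\begin{description}
\item{\em (a6)} $v\le C_2$ and $|\partial_kv|\le C_3$ on $I_0\times K$.
\item{\em (a7)} $v(y,\nu)=0$ for all $y\in I_0$.
\end{description}
They make $f$ Lipschitz on all of $\R$, with constant $L=C_1C_3$.

\begin{lemma}\label{key}
Assume (a1), (a2), (a6) and (a7). For $\eta=\Im z\in(0,1]$,
\begin{equation}\label{Gbounds}
|G''(z)|\le\frac{c}{\eta}\,,\qquad|G'(z)|\le c\,(1+|\ln\eta|).
\end{equation}
Moreover, $G$ extends continuously to the closed upper half-plane, and
$|G|\le c$ there.
\end{lemma}
{\sl Proof:} An integration by parts gives
\begin{equation}\label{G2}
|G''(z)|=\left|\int_\R\frac{f'(\xi)}{(\xi-z)^2}\,d\xi\right|
\le L\int_\R\frac{d\xi}{|\xi-z|^2}=\frac{\pi L}{\eta}\,.
\end{equation}
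For $\Im z\ge1$ both $|G|$ and $|G'|$ are at most $\|f\|_1$. Integrating
(\ref{G2}) vertically from $\Re z+i$ down to $z$ gives the bound on $G'$.
That bound is integrable at $\eta=0$. A second vertical integration
therefore shows that $G$ is bounded and that $G(\xi+i\eta)$ converges
uniformly in $\xi$ as $\eta\to0^+$. \quad\QED\vspace{2mm}

From now on we take $M$ so large that $|G|\le M$ also in the closed upper
half-plane, and we decrease $\delta$ to keep $M\delta^2\le\rho/2$. For
$|\kappa|<\delta$, and $z$ in that half-plane or in $B(2\rho)$, we then
have
\begin{equation}\label{Dlow}
|D(z)|\ge\tfrac12|z-x|\qquad\mbox{whenever }|z-x|\ge\rho.
\end{equation}

The rest of this section identifies $\UU$ with the Fourier integral by
which it is defined in \cite{DEH}. It is not used in the proofs of
Section~V. For $\xi\le a$, dominated convergence and $0\le f(s)\le L|s-a|$
give $G(\xi)=\int_a^\infty f(s)(s-\xi)^{-1}ds$, which is real. Together
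with (\ref{SP}) this yields
\begin{equation}\label{ImD}
\Im D(\xi)=-\pi\kappa^2f(\xi),\qquad\xi\in\R.
\end{equation}
\begin{description}
\item{\em (a8)} There are a null set $N\subset I_1$ and a number
$\nu_1>\sup_x(x-a_x)$ such that $f_x>0$ on $(a_x,a_x+\nu_1)$ for all
$x\in I_1\setminus N$.
\end{description}

\begin{theorem}\label{spectral}
Assume (a1)--(a7) and $0<|\kappa|<\delta$. If $f(\xi)>0$ for
$|\xi-x|\le M\kappa^2$, then $D$ has no real zeros, and for all $t\in\R$
\begin{equation}\label{UW}
\UU(t,x)=\int_a^\infty W(\xi)\,e^{-i\xi t}\,d\xi,
\end{equation}
where
$$
W(\xi)=\frac{\kappa^2f(\xi)}{|D(\xi)|^2}
=\frac{\kappa^2f(\xi)}
{\bigl[x-\xi-\kappa^2\,\mathcal P\!\int_a^\infty\frac{f(s)}{s-\xi}\,ds\bigr]^2
+\pi^2\kappa^4f(\xi)^2}\,.
$$
Under (a8) there is $\delta_2>0$ such that this applies to all
$x\in I_1\setminus N$ and $0<|\kappa|<\delta_2$.
\end{theorem}
{\sl Proof:} A real zero $\xi$ of $D$ would satisfy $|\xi-x|\le M\kappa^2$
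and, by (\ref{ImD}), $f(\xi)=0$. So there is none, and $1/D$ is continuous
in the closed upper half-plane. By the Stieltjes inversion formula applied
to (\ref{mu}), $\mu_x$ has the density $\pi^{-1}\Im(1/D)=W$. For the last
claim, take $\delta_2\le\delta$ with
$M\delta_2^2\le\nu_1-\sup_x(x-a_x)$. \quad\QED

\section{The exponential law}

We come to the main result. It contains (\ref{main}), and it requires
neither {\em (a8)} nor the bound {\em (a9)} on the second derivative of
$v$, both of which are assumed in \cite{DEH}.

\begin{theorem}\label{exp}
Assume (a1)--(a7). There is a constant $C_6$ such that for all $x\in I_1$,
$|\kappa|<\delta$ and $t\ge0$,
\begin{equation}\label{law}
\bigl|\,\UU(t,x)-A\,e^{-i\zeta t}\bigr|\le\frac{C_6\kappa^2}{1+t}\,,
\end{equation}
where $\zeta=\zeta(x,\kappa)$ and
$A=A(x,\kappa)=[1+\kappa^2G'(\zeta)]^{-1}$.
\end{theorem}
{\sl Proof:} By (\ref{mu}), for $\Im z>0$,
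$$
i\int_0^\infty e^{izs}\bigl[\UU(s,x)-e^{-ixs}\bigr]ds
=\frac1{D(z)}-\frac1{x-z}=\kappa^2\Phi(z),
$$
where
$$
\Phi(z):=\frac{G(z)}{(x-z)D(z)}\,.
$$
The bracket under the integral is bounded, continuous and zero at $s=0$,
and $\Phi=O(|z|^{-2})$ by (\ref{Dlow}). Hence Fourier inversion applies on
every line $\Im z=\eta>0$:
$$
\UU(t,x)-e^{-ixt}=\frac{\kappa^2}{2\pi i}\int_{\R+i\eta}\Phi(z)\,e^{-izt}\,dz .
$$
We choose
$$
\eta=\frac{\rho}{2+t}\,.
$$
Let $\gamma$ be the line $\R+i\eta$ with its chord in $B(\rho)$ replaced
by the arc of $|z-x|=\rho$ lying below that chord. Between the chord and
the arc, $1/D$ has only the pole $\zeta$, with residue $-A$, and
$-1/(x-z)$ has the pole $x$, with residue $1$. The line minus $\gamma$
encircles these points clockwise. The residue at $x$ thus cancels
$e^{-ixt}$, and we are left with
\begin{equation}\label{rem}
\UU(t,x)-A\,e^{-i\zeta t}
=\frac{\kappa^2}{2\pi i}\int_\gamma\Phi(z)\,e^{-izt}\,dz .
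\end{equation}

On $\gamma$ we have $|e^{-izt}|\le e^{\eta t}\le e$ and $|z-x|\ge\rho$, so
(\ref{Dlow}) holds there and $\int_\gamma|z-x|^{-2}|dz|\le c$. We also
have $|G|\le M$ and
$$
|G'|^2+|G''|\le c/\eta,
$$
by Lemma~\ref{key} on the straight parts and by (\ref{disc}) on the arc.
Since
$$
\Bigl(\frac1D\Bigr)'=\frac{1+\kappa^2G'}{D^2}\,,\qquad
\Bigl(\frac1D\Bigr)''=\frac{\kappa^2G''}{D^2}+\frac{2(1+\kappa^2G')^2}{D^3}\,,
$$
the Leibniz rule gives, on $\gamma$,
$$
|\Phi|\le\frac{c}{|z-x|^2}\,,\qquad
|\Phi'|+|\Phi''|\le c\,\frac{1+|G'|^2+|G''|}{|z-x|^2}
\le\frac{c}{\eta\,|z-x|^2}\,.
$$
The first bound shows that the integral in (\ref{rem}) is at most $c$ in
modulus, which settles $t\le1$. For $t\ge1$ we integrate by parts twice.
There are no boundary terms, because $\Phi$ is holomorphic near $\gamma$
and $\Phi,\Phi'$ vanish at its ends. Therefore
$$
\left|\int_\gamma\Phi\,e^{-izt}dz\right|
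=\frac1{t^2}\left|\int_\gamma\Phi''e^{-izt}dz\right|
\le\frac{c}{\eta\,t^2}\le\frac{c}{1+t}\,.\quad\QED
$$

\begin{remark}
{\rm By (\ref{disc}) we have $\frac23\le|A|\le2$, and
$|\Im\zeta|\le M\kappa^2$. The relative error in (\ref{law}) is therefore
$O(|\kappa|)$ throughout the interval
$0\le t\le M^{-1}\kappa^{-2}\ln(1/|\kappa|)$.}
\end{remark}

The remaining hypothesis behind (\ref{main}) in \cite{DEH} allows one more
integration by parts, and so improves that estimate by a full power of
$t$.
\begin{description}
\item{\em (a9)} $|\partial_k^2v|\le C_5$ on $I_0\times K$.
\end{description}

\begin{proposition}\label{sharp}
Assume (a1)--(a7) and (a9). Then the right-hand side of (\ref{law}) can be
replaced by $c\kappa^2(1+t)^{-2}$.
\end{proposition}
{\sl Proof:} Let $\eta=\Im z\in(0,1]$. Differentiating the integral in
(\ref{G2}) and integrating by parts, we get
$$
|G'''(z)|=\left|\frac{f'(a+0)}{(a-z)^2}
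+\int_a^\infty\frac{f''(\xi)}{(\xi-z)^2}\,d\xi\right|
\le\frac{c}{|z-a|^2}+\frac c\eta\,.
$$
Since $\int_\eta^1|\Re z+is-a|^{-2}ds\le2/|z-a|$, vertical integration
gives $|G''|\le c\,(1+|\ln\eta|+|z-a|^{-1})$. On the straight parts of
$\gamma$ the Leibniz rule and (\ref{Gbounds}) now yield
$$
|\Phi'''|\le c\,\frac{1+|G'|^3+|G''|^2+|G'''|}{|z-x|^2}
\le c\,\frac{\eta^{-1}+|z-a|^{-2}}{|z-x|^2}\,,
$$
while $|\Phi'''|\le c$ on the arc by (\ref{disc}). As
$\int_{\R+i\eta}|z-a|^{-2}|dz|=\pi/\eta$, we obtain
$\int_\gamma|\Phi'''|\,|dz|\le c/\eta$. For $t\ge1$, three integrations by
parts bound the integral in (\ref{rem}) by $c/(\eta t^3)\le c(1+t)^{-2}$.
For $t\le1$ the claim is (\ref{law}). \quad\QED

\section{The tail at long times}

When (\ref{UW}) holds, $\UU$ cannot decay exponentially. Otherwise, since
$\UU(-t,x)=\overline{\UU(t,x)}$, the density $W$ would be real-analytic on
$\R$, whereas it vanishes on a half-line and has integral one. The actual
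rate is set by the threshold. We find it by the classical rotation of the
contour followed by Watson's lemma; in \cite{DEH} this step is delegated
to a theorem of Arai \cite{Ar}. Put
$$
\mathbf D_{\nu,\theta}=\{k\in\C:\Re k>\nu,\ -\theta<\arg k<0\},\qquad
\Omega(v)=\bigcap_{y\in I_0}(\Omega-y),
$$
and assume the following.
\begin{description}
\item{\em (a10)} $\overline{\mathbf D_{\nu,\theta_0}}\subset\Omega(v)$ for
some $\theta_0\in(0,\pi/4)$.
\item{\em (a11)} $v(y,k)>0$ for all $y\in I_0$ and $k>\nu$.
\item{\em (a12)} For each $y$ there are $C_y,q_y>0$ with
$|v(y,k)|<C_y|k|^{-q_y}$ on $\Omega(v)$.
\item{\em (a13)} For each $x$ there are $p=p_{\nu,x}\ge0$ and
$A_{\nu,x}\ne0$ such that $k^{-p}\,v(y,\nu+k)\to A_{\nu,x}$ as $k\to0$ in
$\mathbf D_{0,\theta_0}$.
\end{description}
The real number
$$
d:=D(a)=x-a-\kappa^2\int_a^\infty\frac{f(\xi)}{\xi-a}\,d\xi
$$
is nonzero for $|\kappa|<\delta$, by (\ref{Dlow}).

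\begin{theorem}\label{tail}
Assume (a1)--(a7) and (a10)--(a13). If $0<|\kappa|<\delta$ and
$\varrho(x)>0$, then as $t\to\infty$,
$$
\UU(t,x)\sim\frac{\kappa^2\varrho(x)A_{\nu,x}}{d^2}\;
e^{-iat}\,e^{-i\pi(p+1)/2}\,\Gamma(p+1)\,t^{-p-1}.
$$
\end{theorem}
{\sl Proof:} Theorem~\ref{spectral} applies, by {\em (a11)}. Consider the
closed sectors
$$
\Sigma_\theta=\{a+se^{-i\phi}:s\ge0,\ 0\le\phi\le\theta\}.
$$
By {\em (a10)} and {\em (a12)}, the continuation of $f$ is holomorphic
near $\Sigma_{\theta_0}$ and bounded on it. For $z\in\Sigma_{\theta_0}$
put
$$
D_-(z)=\overline{D(\bar z)},\qquad D_+(z)=D_-(z)-2\pi i\kappa^2f(z).
$$
By Lemma~\ref{key} these functions are continuous, holomorphic in the
interior, and equal to $-z+O(1)$. On $[a,\infty)$ their product is
$|D|^2>0$, by (\ref{ImD}). The zeros of $D_+D_-$ thus form a compact set
disjoint from $[a,\infty)$, and we can fix $\theta\in(0,\theta_0)$ so that
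$\Sigma_\theta$ contains none of them. Then $W=\kappa^2f/(D_+D_-)$ is
continuous on $\Sigma_\theta$, holomorphic inside, and $O(|z|^{-2})$ at
infinity.

For $t>0$, Cauchy's theorem lets us rotate the path in (\ref{UW}) to the
ray $z=a+\sigma s/t$, $s\ge0$, where $\sigma=e^{-i\theta}$. This gives
$$
t^{p+1}e^{iat}\,\UU(t,x)=\sigma^{p+1}\int_0^\infty
\frac{W(a+\sigma s/t)}{(\sigma s/t)^p}\;s^p\,e^{-i\sigma s}\,ds .
$$
By {\em (a13)} the quotient is bounded, and it tends to
$\kappa^2\varrho(x)A_{\nu,x}/d^2$ as $t\to\infty$. Since
$|e^{-i\sigma s}|=e^{-s\sin\theta}$, dominated convergence applies.
Finally,
$$
\sigma^{p+1}\int_0^\infty s^pe^{-i\sigma s}\,ds
=e^{-i\pi(p+1)/2}\,\Gamma(p+1).\quad\QED
$$

\begin{remark}
{\rm If $p=1$, then $\lim_{t\to\infty}t^2|\UU(t,x)|$ is a positive number
of exact order $\kappa^2$, while the pole term decays exponentially. This
happens, with all the hypotheses satisfied, for $\nu=0$, $\varrho=1$ and
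$v(y,k)=k(b+k)^{-3}$ with $b$ large. Hence neither the power of $\kappa$
nor the power of $t$ in Proposition~\ref{sharp} can be improved.}
\end{remark}

\end{document}
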